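# Doppler-free momentum-state lattices of arbitrary geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a pulse scheme with which one ladder of Raman-coupled atomic momentum states can simulate any $N$-site tight-binding model of bounded coordination number. Every matrix element is independently programmable, and the tunneling rate does not fall with $N$ in any dimension. The error is uniformly small for initial momenta up to a full photon recoil, so wave-packet separation no longer limits the evolution time. At a fixed tunneling rate, the required Rabi frequency is $N$ times a power of $\ln(Nt/\epsilon)$, for duration $t$ and error $\epsilon$. We prove that this dependence on $N$ is optimal, up to logarithms, among all schemes with a fixed number of plane-wave beams and internal states. The results are analytic and use no weak-driving approximation.

## I. INTRODUCTION

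Laser-coupled momentum states have become a standard setting for studies of quantum transport. In the scheme proposed by Gadway [1], each link between neighboring momenta has its own Doppler-shifted resonance and is driven by its own tone of a frequency comb. Experiments have used this control to realize tunable chains [2], a topological Anderson insulator [3], and SU(2) gauge fields [4].

Three restrictions were already identified in Ref. [1]. The tunneling must be weak compared with the spacing of the resonances. In $d>1$ dimensions this spacing shrinks, because about $N$ resonances share a band of width $O(N^{1/d})E_R$, where $E_R$ is the recoil energy. Full control therefore limits the tunneling energy to $O(N^{1/d-1})E_R$. Finally, a cloud with a finite momentum spread separates into distinct wave packets, which ends the coherent evolution.

Later work has eased these restrictions individually. Agrawal, Paladugu, and Gadway obtained scalable two-dimensional lattices by giving up independent control of all links [5], and two-dimensional gauge-field textures have recently been realized [6]. Ronco *et al.* improved the accuracy of one-dimensional models through quantum resonances and numerical optimal control, with the momentum width remaining a limitation [7]. Robust gates have been optimized for small sets of momentum states [8]. To our knowledge, no existing scheme has been shown to combine full control beyond one dimension, a size-independent rate, and insensitivity to the momentum spread.

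Here we show that the two Raman couplings of Ref. [1] can provide all three when the comb is replaced by strong pulses. The price is a peak Rabi frequency that grows almost linearly with $N$, and we show that this price is unavoidable.

The closest precursor is the momentum-state quantum computer of Freegarde and Segal [9], in which short pulses and free evolution perform gates on the binary digits of the momentum. We adopt that viewpoint. We also use ideas from ensemble control [10], composite pulses [11–14], polynomial pulse design [15,16], large-momentum-transfer interferometry [17], switching networks [18], and Hamiltonian simulation [19,20]. Our contributions are a sequence that closes all interferometer paths of the lattice for every initial momentum, the resulting resource bounds (Theorem 1), and the matching lower bound (Theorem 2).

Section II constructs the scheme. Section III discusses its consequences and limitations. Section IV derives the minimal drive strength, and Sec. V concludes.

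## II. DOPPLER-FREE LATTICE MODELS

Consider noninteracting atoms with two ground states in counter-propagating fields of wave number $k$. One Raman coupling drives $|g_1,n\rangle\leftrightarrow|g_2,n+1\rangle$, and the other drives $|g_2,n\rangle\leftrightarrow|g_1,n+1\rangle$. An atom starting in $|g_1,0\rangle$ explores a ladder $|n\rangle$, with internal state $g_1$ at even $n$ and $g_2$ at odd $n$.

We set $\hbar=1$ and measure momentum in units of $2\hbar k$ and energy in units of $4E_R$. For initial momentum $q$, the Hamiltonian is

$$
\hat H_q=\sum_{n\in\mathbb Z}(n+q)^2|n\rangle\langle n|+\Big[u_e\sum_{n\ \rm even}|n+1\rangle\langle n|+u_o\sum_{n\ \rm odd}|n+1\rangle\langle n|+{\rm h.c.}\Big]. \tag{1}
$$

The complex envelopes $u_e,u_o$ depend on time and have modulus at most $\Omega$. As in Ref. [1], the excited state is eliminated, the ground-state splitting $\omega_{12}$ is taken to be large, and differential light shifts are neglected. We make no further uncontrolled approximation.

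The target is an $N\times N$ Hermitian matrix $H$ with at most $D$ nonzero entries per row, each of modulus at most $J$. We take $J\ge1$, which also covers weaker couplings. Given $t\ge1/J$ and $0<\epsilon\le1/10$, we seek a laboratory propagator $U_q$ such that

$$
\big\|U_q\,\iota-e^{i\gamma(q)}\,\iota\,e^{-iHt}\big\|\le\epsilon\qquad\text{for all }|q|\le\tfrac12 . \tag{2}
$$

Here $\iota|x\rangle=|4\lambda x\rangle$ places site $x$ on the ladder, $\lambda$ is a positive integer, and the phase $\gamma(q)$ is common to all sites. The norm is the operator norm, so Eq. (2) also bounds leakage.

We use labels $0\le x<\mathcal N=2^K$, where $K=\lceil\log_2N\rceil+O(1)$ includes some auxiliary leading digits. We also set

$$
\ell=C_1\ln(NJ^2t/\epsilon),\qquad \eta=e^{-\ell}, \tag{3}
$$

with a constant $C_1\ge2$ fixed at the end. Thus $\mathcal N=O(N)$ and $K=O(\ell)$. Implied constants in this section depend only on $D$.

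We never drive both couplings at once. The ladder then splits exactly into two-level systems. On a driven link, in the basis $(|n+1\rangle,|n\rangle)$, the Hamiltonian is

$$
\delta^2+\tfrac14+\begin{pmatrix}\delta&u\\ \bar u&-\delta\end{pmatrix},\qquad \delta=n+\tfrac12+q . \tag{4}
$$

All links used below have $|\delta|\le4\lambda\mathcal N$. Subsections A and B control the matrix part of Eq. (4). Subsections C and D deal with the scalar part, which is responsible for wave-packet separation.

Rotations $Z(\theta)=e^{-i\theta\sigma_z/2}$ applied to all links of one parity cost no time. On the ladder they equal $\exp[\pm i\theta(-1)^{\hat n}/2]$, and commuting them through a pulse only changes the phase of $u$. They can all be moved to the start of the sequence, where they act on the even states as a constant phase.

### A. Broadband rotations

We first need rotations that are independent of $\delta$, despite the finite amplitude. The following recursions adapt the nested nine-pulse sequences of Refs. [11,12] and a three-segment correction in the spirit of Ref. [13]. Arbitrarily accurate composite pulses were studied in Ref. [14]. We give the details because we need a bound on the duration.

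Assume $\Omega\ge C_0\lambda\mathcal N$, with $C_0$ a large absolute constant. Square pulses then approximate $X=-i\sigma_x$ and $Q_*=e^{-i\pi\sigma_y/4}$ with error $O(1/C_0)$, uniformly in $\delta$.

The square pulse for $X$ is a symmetric SU(2) matrix. Any such matrix has the form $V=bX+{\rm diag}(a,\bar a)$ with $b$ real. Define further symmetric matrices by

$$
V_0=V,\qquad V_i=VZ(\theta_i)V_{i-1}Z(\theta_i)V .
$$

Since $Z(\theta)XZ(\theta)=X$, to first order in $a$ we have $V_i=(-1)^i[X+{\rm diag}(y_i,\bar y_i)]$, with $y_0=a$ and $y_i=2a+e^{i\theta_i}\bar y_{i-1}$. The choice $(\theta_1,\dots,\theta_4)=(\pi+\psi,\pi,0,2\psi)$ gives

$$
\begin{aligned}
y_1&=2a-e^{i\psi}\bar a, & y_2&=(2+e^{-i\psi})a-2\bar a,\\
y_3&=(2+e^{i\psi})\bar a, & y_4&=e^{i\psi}(1+4\cos\psi)a .
\end{aligned}
$$

Hence $y_4=0$ when $\cos\psi=-1/4$. Each diagonal term in the product of nine copies of $V$ contains an odd number of factors $a$ or $\bar a$, so the diagonal of $V_4$ is $O(|a|^3)$. Because $V_4$ is symmetric, lies in SU(2), and is close to $X$, it follows that $\|V_4-X\|=O(|a|^3)$.

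Each iteration thus cubes the error and multiplies the duration by nine. A $\pi$ rotation with error $\eta'$ takes time $O(\ln^2(1/\eta')/\Omega)$. Conjugation by $Z$ gives $\pi$ rotations about any equatorial axis.

Next, suppose a pulse $Q$ approximates $Q_*$ with error at most $\eta'$. Reversing its waveform and conjugating $u$ produces exactly $Q^T$, and $Q^{-1}=\sigma_yQ^T\sigma_y$. With ideal $\pi$ rotations we can therefore form

$$
R_+(\theta)=QZ(\theta)Q^{-1},\qquad R_-(\theta)=\sigma_xR_+(\theta)\sigma_x .
$$

These rotate by exactly $\theta$ about the axes $\hat{\mathbf x}\pm\mathbf m+O(\eta'^2)$, where $\mathbf m\perp\hat{\mathbf x}$ and $|\mathbf m|=O(\eta')$.

Consider $R_+(\pi/4-\beta)R_-(2\beta)R_+(\pi/4-\beta)$. In the frame rotating about $\hat{\mathbf x}$, its term of first order in $\mathbf m$ is proportional to

$$
\int_{-\pi/4}^{\pi/4}e^{i\theta}d\theta-2\int_{-\beta}^{\beta}e^{i\theta}d\theta=\sqrt2-4\sin\beta .
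$$

For $\sin\beta=\sqrt2/4$ the product is $e^{-i\pi\sigma_x/4}+O(\eta'^2)$. Conjugation by $Z(\pi/2)$ turns it into a new approximation to $Q_*$.

This step uses six copies of $Q$ or $Q^T$ and eight $\pi$ rotations, which we implement with error $\eta'^2$. After $i$ steps the error is $O(2^{-2^i})$. The durations obey $\tau_{i+1}\le6\tau_i+O(4^i/\Omega)$, so $\tau_i=O(6^i/\Omega)$.

By the Euler decomposition, every element of SU(2) has the form $Z(\alpha_1)Q_*Z(\alpha_2)Q_*Z(\alpha_3)$. Any fixed rotation can therefore be applied to all relevant links of one parity, with error at most $\eta$, in a common time

$$
\tau=O(\ell^3/\Omega). \tag{5}
$$

### B. Link-resolved rotations

We now apply independently chosen rotations $G_y\in{\rm SU}(2)$ to the even links $(2\lambda y,2\lambda y+1)$, for $0\le y<2\mathcal N$. The method is the polynomial design of Refs. [15,16].

Free evolution for a time $h=\pi/(4\lambda\mathcal N)$ has matrix part $E={\rm diag}(z,z^{-1})$, with $z=e^{-i\phi/2}$ and $\phi=2h\delta$. At $q=0$ the chosen links lie at $2\mathcal N$ angles $\phi$ spaced by $\pi/\mathcal N$. An offset $|q|\le1/2$ moves them by at most $\pi/(4\mathcal N)$.

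First take diagonal targets ${\rm diag}(f_y,\bar f_y)$. Let $f(\phi)$ be the step function equal to $f_y$ on the arc of length $\pi/\mathcal N$ centered on link $y$. Convolve it with the normalized nonnegative kernel

$$
g(\phi)\propto\left[\frac{\sin(m\phi/2)}{m\sin(\phi/2)}\right]^{2r},\qquad m=16\mathcal N .
$$

The bracket has modulus at most $1/4$ for $\pi/(4\mathcal N)\le|\phi|\le\pi$, and at least $2/\pi$ for $|\phi|\le\pi/m$. The weight of $g$ in the former region is therefore

$$
\mu\le m(\pi/8)^{2r}.
$$

We choose $r=O(\ell)$ so that $4\mu\le\eta^2$.

The convolution $a=g*f$ is a trigonometric polynomial of degree at most $d_0=rm$. It satisfies $|a|\le1$ everywhere, and $|a-f_y|\le2\mu$ on link $y$ for every allowed $q$. The Fejér–Riesz theorem supplies a trigonometric polynomial $b$, with frequencies between $-d_0$ and $d_0$, such that $|a|^2+|b|^2=1$. On link $y$ we then have

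$$
F=\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix},\qquad
\|F-{\rm diag}(f_y,\bar f_y)\|^2=2-2\,{\rm Re}(a\bar f_y)\le\eta^2 .
$$

To convert $F$ into pulses, write $F=\sum_iF_iz^i$ with $i=-p,-p+2,\dots,p$. Initially $p=2d_0$. For $p\ge1$, unitarity gives $F_{-p}^\dagger F_p=0$, and $\det F=1$ gives $\det F_{\pm p}=0$. There is consequently a rank-one projector $\Pi$ with $\Pi F_p=F_p$ and $\Pi F_{-p}=0$.

Left multiplication by $z^{-1}\Pi+z(1-\Pi)$ lowers $p$ by one. The inverse of this factor is $RER^{-1}$ for a constant $R\in{\rm SU}(2)$. By induction, $F$ is a product of $2d_0$ free evolutions and constant rotations.

General targets $G_y$ need three such sequences, one for each Euler angle, separated by constant rotations. We implement all constant rotations as in Sec. II A and call the result an *address pulse*. Its error is $O(\mathcal N\ell\eta)$. Its duration is independent of the $G_y$ and equals

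$$
T_A=6d_0h+(6d_0+1)\tau=O(\ell/\lambda+\mathcal N\ell\tau). \tag{6}
$$

In the next two subsections we treat the matrix parts of broadband rotations and address pulses as ideal, and keep the scalar phases in Eq. (4) exactly.

### C. Coupling distant sites

Write $x=\sum_i2^ix_i$ and fix a digit $j$. Pair each label having $x_j=0$ with $x+2^j$. We wish to apply an operator $G$ that acts by an arbitrary U(2) matrix on each pair.

The two members of a pair lie at $n_0\mp s$, where $s=2^{j+1}\lambda$ and $n_0=4\lambda x+s$. We call their paths the lower and upper arms. Since $s$ is the same for all pairs, the following steps act on all of them simultaneously.

1. An address pulse moves the upper arm to $n_0+s+1$ and leaves the lower arm in place.
2. We apply $2s$ broadband $\pi$ rotations, alternately on even and odd links, starting with even. Each raises the lower arm by one and lowers the upper arm by one, so the arms cross.
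3. The last $s$ of these rotations are repeated in reverse order. The arms now occupy $n_0$ and $n_0+1$.
4. An address pulse rotates each link $(n_0,n_0+1)$ as desired.
5. Steps 3 and 2 are run in reverse, and an address pulse returns the upper arm to $n_0+s$.

Put $c=n_0+1/2$. During a segment of duration $w$, an arm acquires the phase $e^{-iw(c+\xi+q)^2}$ times a factor independent of $q$. Here $c+\xi$ is the center of the occupied link during a pulse, or the ladder index during free flight. The two arms always have opposite values of $\xi$. Their $q$-dependent phases therefore agree whenever $\sum w\xi=0$.

For the lower arm, step 1 has $\xi=-s$. Step 2 has $\xi=-s,\dots,s-1$, and step 3 has $\xi=s-1,\dots,0$. Thus

$$
\Delta\equiv\sum w\xi=-sT_A+\tfrac12s(s-3)\tau .
$$

If $\Delta<0$, we wait for a time $|\Delta|/(s-1/2)$ after step 2, when $\xi=s-1/2$. If $\Delta>0$, we wait for $\Delta/(s+1/2)$ after step 1, when $\xi=-s-1/2$. Either wait cancels $\Delta$ and lasts at most $2T_A+s\tau$. We include the same wait in step 5, which retraces the same paths.

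The sum $\sum w\xi$ now vanishes separately before and after step 4. The remaining $q$-independent phases are known. Each link holds at most one occupied state at the first and last address pulses, so these pulses can give every arm an arbitrary phase. We use them to cancel the known phases and to supply the determinants of the U(2) matrices.

The sequence lasts $T_j=O(T_A+2^j\lambda\tau)$, independently of $G$. It applies the desired matrix to each pair, multiplied by $e^{-iT_j(q^2+2qc)}$. Up to a phase common to all sites, its propagator is

$$
B_j(G)=e^{-iq\Lambda_j}G,\qquad \Lambda_j=8\lambda T_j\sum_{i\ne j}2^i\big(x_i-\tfrac12\big). \tag{7}
$$

### D. An echo for the whole lattice

The factor $e^{-iq\Lambda_j}$ describes the relative spatial displacement of different pairs. We remove it with an echo whose mirror reverses the whole lattice. The mirror takes time and causes displacements of its own, but these also cancel.

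Let $\mathcal X_i$ flip digit $i$, and let $\mathcal X=\prod_i\mathcal X_i$. Commuting the flips through the diagonal factors in Eq. (7) gives

$$
\mathcal M\equiv B_{K-1}(\mathcal X_{K-1})\cdots B_0(\mathcal X_0)=\mathcal X\,e^{-iq\Lambda},
$$

where $\Lambda$ is a linear combination of the operators $x_i-1/2$. Conjugation by $\mathcal X$ reverses the sign of every such combination. Hence $\mathcal Me^{-iq\Lambda_j}\mathcal M=e^{iq\Lambda_j}$, and

$$
\mathcal M\,B_j(1)\,\mathcal M\,B_j(G)=G \tag{8}
$$

up to a common phase. This identity holds to all orders in $q$.

We call Eq. (8) a *stage*. Since $\sum_j2^j<\mathcal N$, a stage uses $O(K)$ address pulses and $O(\lambda\mathcal N)$ other broadband rotations. It lasts $O(KT_A+\lambda\mathcal N\tau)$.

### E. Arbitrary lattices

Call a unitary a *layer* if it is a direct sum of blocks of size at most two, with arbitrary pairings of the labels. The Beneš theorem [18] states that every permutation of $2^K$ labels is a product of $2K-1$ sets of swaps. Each set swaps labels differing in one digit, taken in the order $0,1,\dots,K-1,\dots,1,0$.

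To implement a layer, we permute its pairs so that they differ in digit zero, apply one stage, and undo the permutation. This takes $4K-1$ stages. For $\lambda\ge\ell^2$, Eqs. (5) and (6) give

$$
T_{\rm layer}=O\big(\ell^3/\lambda+N\lambda\ell^4/\Omega\big). \tag{9}
$$

We now use the following result on Hamiltonian simulation (Ref. [19] and Theorem 58 of Ref. [20]). Suppose a unitary $W$ on a system and a fixed number of auxiliary qubits satisfies $\langle0|W|0\rangle=H/\alpha$. Then there is a circuit $\mathcal C$, with a fixed number of additional auxiliary qubits, such that

$$
\|\langle0|\mathcal C|0\rangle-e^{-iHt}\|\le\epsilon' .
$$

It uses $O(\alpha t+\ln(1/\epsilon'))$ two-qubit gates and applications of $W$, $W^\dagger$, or their controlled versions.

A standard decomposition provides $W$. Extend $H$ by zeros to a dimension that is a power of two. Greedy coloring divides its links into at most $2D-1$ matchings. Including the diagonal and padding with zero terms, we obtain $H=\sum_{a=1}^AH_a$, where $A<4D$ is a power of two. Each $H_a$ has blocks of size at most two and norm at most $J$.

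The unitaries $V_{a,\pm}=\exp[\pm i\arccos(H_a/J)]$ average to $H/(AJ)$. The operator $\sum_{a,\pm}|a,\pm\rangle\langle a,\pm|\otimes V_{a,\pm}$ is one layer, as are its inverse and controlled versions. Conjugating it by Hadamard gates on the auxiliary qubits gives $W$ with $\alpha=AJ$.

The auxiliary qubits are the leading digits of our label $x$. Any gate on two digits is a product of a bounded number of layers, by the two-level decomposition of a $4\times4$ unitary. Take $\epsilon'=\epsilon^2/8$. The circuit then has $L=O(Jt+\ell)=O(Jt\ell)$ layers. Its error on the encoded states, including leakage into the auxiliary digits, is at most $\sqrt{2\epsilon'}=\epsilon/2$.

By Eq. (9), the laboratory duration is

$$
T=O\big(Jt\,[\ell^4/\lambda+N\lambda\ell^5/\Omega]\big).
$$

Choose $\lambda=\lceil C_2J\ell^4\rceil$ and then $\Omega=C_3NJ^2\ell^9$, with sufficiently large constants $C_2$ and $C_3$. This gives $T\le t$, and it satisfies the earlier conditions $\lambda\ge\ell^2$ and $\Omega\ge C_0\lambda\mathcal N$.

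It remains to restore the pulse errors. The ideal state always lies on links where the estimates of Secs. II A and II B hold. The true evolution is unitary on the infinite ladder, so these errors at most add. There are $O(LK^2)$ address pulses and $O(LK\lambda\mathcal N)$ other rotations, giving the total

$$
O(NJ^2t\,\ell^6\eta)=\epsilon\,O\big(\ell^6e^{-\ell(1-1/C_1)}\big).
$$

Since $\ell\ge C_1\ln10$, this is below $\epsilon/2$ for large enough $C_1$. We have proved the following.

**Theorem 1.** *Let $H$ be an $N\times N$ Hermitian matrix with at most $D$ nonzero entries per row, each of modulus at most $J$, where $J\ge1$. For every $t\ge1/J$ and $0<\epsilon\le1/10$, there are piecewise constant envelopes in Eq. (1), of total duration $T\le t$, that satisfy Eq. (2) with*

$$
\lambda=O\Big(J\ln^4\frac{NJ^2t}{\epsilon}\Big),\qquad
\Omega=O\Big(NJ^2\ln^9\frac{NJ^2t}{\epsilon}\Big). \tag{10}
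$$

*The implied constants depend only on $D$. The parameters $\lambda$, $\Omega$, and $T$ depend only on $N,D,J,t,\epsilon$.*

For $Jt\ge\ell$ we have $L=O(Jt)$, and the exponents 4 and 9 improve to 3 and 7.

## III. FURTHER ASPECTS OF THE SCHEME

### A. Higher dimensions and gauge fields

Geometry enters Theorem 1 only through $D$. A single beam axis therefore gives square, cubic, and higher-dimensional lattices, periodic boundaries, hyperbolic tilings, and random regular graphs. All site energies, tunneling amplitudes, and phases are independent. The tunneling energy can be held at $4E_R$ for every $N$. By comparison, the fully resolved comb allows $O(E_R/\sqrt N)$ in two dimensions and $O(E_R/N^{2/3})$ in three.

Assigning $n_c$ labels to each vertex gives arbitrary U($n_c$) link matrices for any fixed $n_c$, still with two atomic states. Concatenating sequences gives Hamiltonians that change after intervals of length $1/J$ or more. Discrete-time quantum walks can be built directly from layers.

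### B. Coherence time

Under a comb, an offset $q$ adds the tilt $2q\hat n$ to the simulated model. Neighboring sites can therefore dephase in a time of order the inverse momentum width [1].

In Eq. (2), $q$ affects only the common phase, up to the error $\epsilon$. Different offsets in $[-1/2,1/2)$ belong to orthogonal ladders, so the bound extends to any wave packet or mixture supported in that interval. At the end of the sequence, all sites share one spatial envelope. The interval corresponds to $|p|\le\hbar k$, whereas Ref. [1] requires a width much smaller than $\hbar k$. Longer evolution requires no narrower momentum distribution, and $t$ enters Eq. (10) only through a logarithm.

### C. Limitations

Theorem 1 is a statement about the model in Eq. (1). That model requires $\omega_{12}$ to exceed the Rabi frequency, Doppler shifts, and modulation bandwidth by a wide margin, which bounds $N$ for a given hyperfine transition. A narrow one-photon transition driven alternately from opposite sides has the same ladder structure [9] and avoids the hyperfine restriction.

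The sequence is long and its constants are not optimized. Spontaneous emission, intensity noise, and beam inhomogeneity lie outside the model, and their effects grow with the pulse area. We claim improved scaling, and make no claim of an advantage at the lattice sizes of current experiments.

The simulation is stroboscopic and concerns noninteracting atoms. It also relies on separate control of even and odd links. We have not obtained an analogous construction using state-preserving Bragg transitions alone.

## IV. MINIMAL DRIVE STRENGTH

We now ask whether other waveforms, beam geometries, or placements of the sites could avoid the factor $N$ in Eq. (10). We use a counting argument in the spirit of Refs. [21,22], without assuming a finite Hilbert space or a bandwidth limit on the controls.

Consider an atom in three dimensions with $\nu$ internal states and $\kappa$ momentum-transfer vectors:

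$$
\hat H=|\hat{\mathbf p}|^2+\sum_{a=1}^{\kappa}\big[u_ae^{i\mathbf k_a\cdot\hat{\mathbf r}}+{\rm h.c.}\big],\qquad |\mathbf k_a|\le1,\quad\sum_a\|u_a\|\le\Omega . \tag{11}
$$

The $u_a$ are arbitrary time-dependent $\nu\times\nu$ matrices. This includes Eq. (1) and the Bragg and Raman schemes of Refs. [1,5,7]. Constants in this section depend only on $\kappa$ and $\nu$.

Let the sites be $N$ orthonormal states of definite momenta $\mathbf p_x$, and put $P=\max_{x,y}|\mathbf p_x-\mathbf p_y|$. Take $N$ even and group the sites into $N/2$ disjoint links. For each subset $S$ of these links, let $H_S$ have tunneling $J$ on $S$ and vanish elsewhere.

We say that a scheme *switches the links in time $T$* if, for every $S$, some waveform of duration $T$ implements $e^{-iH_S/J}$ on the sites with error at most $1/10$, up to a common phase. We call it *Doppler-free* if the waveform for $S=\emptyset$ also achieves this after every momentum shift $|\mathbf q|\le1/2$.

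The transfer amplitude is at least $\sin1-0.1>0.7$ on an active link and at most $0.1$ on an inactive one. The $2^{N/2}$ propagators therefore differ pairwise by more than $0.6$ on some site. The coupling has norm at most $2\Omega$, so an active link also requires $\Omega T\ge1/3$.

To bound the number of distinguishable propagators, divide the evolution into

$$
M=\lceil2+T(P+\Omega+\Omega T)\rceil \tag{12}
$$

slices of length $h=T/M$. Then $\Omega h\le1$ and $h\le3$. Set $\zeta=1/(100M)$.

The terms of the interaction-picture Dyson series beyond order $R$ have total norm at most $2^{-R}e^{4\Omega T}$. This is at most $\zeta$ for $R=\lceil6\Omega T+\log_2(1/\zeta)\rceil$. Fix a site momentum $\mathbf p_0$, and let $\Pi$ project onto $|\mathbf p-\mathbf p_0|\le\rho\equiv P+R$. A state starting on any site has norm at most $\zeta$ outside this ball at all times. Equation (12) gives $\rho h=O(\ln M)$.

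Write the propagator of one slice as $e^{-ih|\hat{\mathbf p}|^2}W$. The order-$m$ Dyson term of $W$ is a sum of time integrals of maps

$$
|\mathbf p\rangle\mapsto e^{i\boldsymbol\xi\cdot(\mathbf p-\mathbf p_0)}|\mathbf p+\mathbf K\rangle ,
$$

multiplied by internal matrices independent of $\mathbf p$. Here $\mathbf K$ is a sum of $m$ vectors $\pm\mathbf k_a$, and $|\boldsymbol\xi|\le2mh$. The integrated norms of the matrices sum to at most $2^m/m!$.

Truncate this series at order $r=O(\ln M)$, with error $\zeta/2$. On the range of $\Pi$, the remaining exponents have modulus at most $2rh\rho=O(\ln^2M)$. Replacing the exponentials by Taylor polynomials of degree $O(\ln^2M)$ costs a further $\zeta/2$.

Thus $W\Pi$ lies within $\zeta$ of a fixed linear space, consisting of operators $\sum_{\mathbf K}e^{i\mathbf K\cdot\hat{\mathbf r}}F_{\mathbf K}(\hat{\mathbf p})\Pi$ with matrix polynomials $F_{\mathbf K}$ of that degree. There are at most $(2r+1)^\kappa$ vectors $\mathbf K$ and $O(\ln^6M)$ monomials in three variables. The complex dimension of the space is therefore

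$$
\mathcal D=O(\ln^{\kappa+6}M).
$$

The approximants have norm at most two. By the standard volume bound, they are covered by $(5/\zeta)^{2\mathcal D}$ balls of radius $\zeta$. Suppose two waveforms select the same ball in every slice. Then $\|(W-W')\Pi\|\le4\zeta$ in each slice, and the part of the state outside $\Pi$ contributes at most $2\zeta$ more. By telescoping, their final states differ by at most $6M\zeta=0.06$.

Different subsets $S$ must therefore select different lists of balls. Hence $2^{N/2}\le(5/\zeta)^{2\mathcal DM}$, which gives

$$
N\le CM\ln^{\kappa+7}M . \tag{13}
$$

Equation (13) still allows a scheme to trade amplitude for a large span $P$. We now show that a Doppler-free scheme cannot do so.

A shift by $\mathbf q$ changes the interaction-picture coupling at time $t'$ by at most $4\Omega t'|\mathbf q|$ in norm. It therefore changes the interaction-picture propagator by at most $2\Omega T^2|\mathbf q|$. For $S=\emptyset$, write the return amplitude of site $x$ as

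$$
A_x(\mathbf q)=e^{-iT|\mathbf p_x+\mathbf q|^2}a_x(\mathbf q),
$$

where $a_x$ is the interaction-picture amplitude. The Doppler-free condition implies $|A_x\bar A_y-1|\le0.2$ for all allowed $\mathbf q$.

Suppose $PT\ge\pi$. Choose sites with $|\mathbf p_x-\mathbf p_y|=P$, and take $\mathbf q$ parallel to their difference with $|\mathbf q|=\pi/(2PT)\le1/2$. The kinetic factor in $A_x\bar A_y$ changes sign between $\mathbf 0$ and $\mathbf q$. The product $a_x\bar a_y$ must then change by at least $1.6$, so

$$
1.6\le4\Omega T^2|\mathbf q|=2\pi\Omega T/P .
$$

In all cases, therefore, $PT\le\pi+4\Omega T^2$. Together with $\Omega T\ge1/3$, this gives $M=O(\Omega T(1+T))$. Inserting this in Eq. (13) completes the proof of our second result.

**Theorem 2.** *Every scheme of the form (11) that switches $N/2$ disjoint links in time $T$ obeys Eqs. (12) and (13). If it is also Doppler-free and $T\le1/J$, then*

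$$
\Omega\ \ge\ c\,\frac{J^2}{1+J}\,\frac{N}{\ln^{\kappa+7}N}, \tag{14}
$$

*where $c>0$ depends only on $\kappa$ and $\nu$.*

The scheme of Theorem 1, with $t=1/J$ and $\epsilon=1/10$, meets these hypotheses, since transverse offsets contribute only a common phase. At any fixed tunneling rate, a Rabi frequency of order $N$ is thus necessary and sufficient up to logarithms. The lower bound already applies to chains and square lattices, since it uses only disjoint links.

Equation (13) also constrains ideal plane waves. The usual $d$-dimensional placement of sites has $P=O(N^{1/d})$. For $d\ge2$, full control at a fixed rate again requires $\Omega\gtrsim N/\ln^{\kappa+7}N$ for large $N$. With that placement, no shaping of a much weaker drive can overcome spectral crowding.

## V. CONCLUSIONS

We have shown that two Raman couplings along one axis can realize every tight-binding model of bounded coordination number, at a size-independent rate and uniformly over a recoil-wide momentum distribution. Within the single-particle model, this removes the weak-driving, spectral-crowding, and near-field restrictions of momentum-state lattices. The required Rabi frequency has the optimal dependence on lattice size, up to logarithms.

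For $J\gg1$, our upper and lower bounds scale as $J^2$ and $J$, and the optimal dependence remains open. It would also be useful to shorten the sequence for regular lattices and to extend it to Bragg transitions.
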